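# Robust dynamical decoupling at arbitrary depth with self-calibrating concatenated driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous driving shields a qubit from its environment but exposes it to the errors of the drive. Concatenated continuous decoupling answers this with a hierarchy of ever weaker fields, whose errors are however passed from each level to the next. We construct a hierarchy in which every level removes the error it inherits, and prove a threshold theorem for it. Let the qubit have an unknown detuning, and let every tone of the drive have its own unknown amplitude and phase error. If these static errors have relative size $\varepsilon$ below an absolute threshold, $O(\log T)$ tones of bounded total amplitude store the qubit for any time $T$ with an error $O(\varepsilon)$ that does not grow with $T$. No rotating-wave approximation is made in any dressed frame. For Ornstein–Uhlenbeck fluctuations, the same drive attains, up to logarithmic factors, the longest coherence time that any waveform can guarantee.

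## I. Introduction

Quantum memories and sensors work only as long as their qubits remain coherent. Slow environmental noise can be averaged out by pulses [2] or by a continuous field [3], but the field then becomes a source of noise itself. Cai *et al.* [1] introduced concatenated continuous decoupling (CCD), in which each driving field is protected by a weaker one. They demonstrated two levels with a nitrogen-vacancy center. From a rotating-wave analysis and simulations of up to four levels, they argued that the coherence time can approach the relaxation limit.

The main later improvements exploit relations among the errors of the drive. Phase-modulated CCD relies on an accurate phase modulation [4], and destructive-interference schemes rely on correlated amplitude errors [5]. The dressed counter-rotating term of a double drive can now be removed altogether [6,7]. Decoupling to arbitrary order is available when every pulse carries the same error [8] or when the control errors are suitably constrained [9], and ensemble control compensates a common gain and offset [10].

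A modulated field or a pulse train, however, consists of many spectral lines, and a control line need not transmit them equally. For errors that differ from line to line, the available tools are sweet spots of one- and two-tone drives [11] and numerical optimization against chosen distortions [12]. We know of no earlier error bound in this setting that is uniform in the storage time or in the depth of concatenation.

In this work we prove such a bound, with no relation assumed between the errors of different tones. The new ingredient is a level that corrects two quantities at once: the splitting of the dressed qubit, and the matrix element through which the next level drives it. The first correction uses the universal composite pulses of Genov *et al.* [13], paired into a phase gate as by Torosov and Vitanov [14]. The second keeps the errors from growing with depth. The nesting of resonances resembles the Anosov–Katok construction [15]. There each step is tuned to the exact outcome of the previous one, whereas our drive is fixed before the errors are known.

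## II. Self-calibrating concatenated continuous decoupling

We consider a qubit in the frame rotating at its nominal frequency ($\hbar=1$),

$$
H(t)=\frac{\delta(t)}2\sigma_z+\frac12\Big[\sum_j g_j(t)\,a_je^{-if_jt}\,\sigma_++\text{h.c.}\Big],\qquad g_j=(1+\alpha_j)e^{i\beta_j}. \tag{1}
$$

We choose the complex amplitudes $a_j$ and the frequencies $f_j$, subject to $\sum_j|a_j|\le\Omega$. The unknown errors form the vector $\lambda=(\delta/\Omega,\alpha_j,\beta_j)$, and $|\lambda|$ is its largest component in modulus. The model of Ref. [1] is the case in which $\beta_j=0$ and the tones of each field share one $\alpha_j$. We write $U(t)$ for the propagator and $Z_\phi=e^{-i\phi\sigma_z/2}$.

The difficulty with deep concatenation is already visible to first order in the rotating-wave approximation. Let a resonant tone with gain error $\alpha$ act through a matrix element with relative error $x$, at a detuning $y$ in units of its Rabi frequency. The dressed splitting then has relative error $x+\alpha$, and the dressed axis is tilted by $y$. A next tone, with Rabi frequency smaller by a factor $r$, sees

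$$
x'=x+y,\qquad y'=(x+\alpha)/r .
$$

This recursion is unstable. A symmetric pair of sidebands, as in Ref. [1], removes $y$ from the first equation, but nothing then pulls $x$ back to zero. This calculation is only motivation and is not used below.

We replace the single tone by a smooth $2\pi$-periodic waveform $u(s)=\sum_ju_je^{ijs}$, constructed in Appendix A. It creates a dressed qubit with quasienergy splitting $\nu=5/4$ and a drive matrix element of modulus $m>0$. The splitting is insensitive through second order to amplitude error, detuning and light shift. The modulus of the matrix element is insensitive at first order to the amplitude error.

Fix a large multiple $q$ of $4$, and put $r=1/q$ and $N=\lfloor\sqrt q\rfloor$. The $n$-level drive is

$$
\sum_ja_je^{-if_jt}=\sum_{k=1}^n\frac{\omega_k}{m^{k-1}}\,e^{-i\nu(\omega_1+\dots+\omega_{k-1})t}\sum_{|j|\le N}u_je^{ij\omega_kt},\qquad \omega_k=\frac{16\pi}{T}\,q^{\,n-k}. \tag{2}
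$$

All levels use the same waveform, apart from a small fixed phase trim $\psi$ in the last one.

**Theorem 1 (threshold).** *There are absolute constants $\varepsilon_0>0$ and $C$ with the following property. For all $\Omega,T>0$ there is a drive with $\sum_j|a_j|\le\Omega$ and at most $Cn$ tones, where $n\le C\ln(2+\Omega T)$, such that*

$$
\|U(T)-1\|\le\frac CT\int_0^T|\lambda(t)|\,dt+Cn\int_0^T|\dot\lambda(t)|\,dt \tag{3}
$$

*for every absolutely continuous $\lambda(t)$ with $|\lambda(t)|\le\varepsilon_0$. The drive is that of Eq. (2), except that none is needed when $\Omega T$ is below an absolute constant.*

For static errors the second term vanishes. An arbitrary state is then returned with error at most $C|\lambda|$, however long it is stored. This is the order of the error of a single bare pulse. The threshold depends neither on the number of levels nor on the number of unknown parameters. The proof occupies Appendices A–D.

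## III. Coherence time under fluctuating fields

Following Ref. [1], we now let the errors be stationary Ornstein–Uhlenbeck processes,

$$
d\lambda_j=-\lambda_j\,dt/\tau_j+dM_j .
$$

The Brownian motions $M_j$ may be correlated in any way. Each $\lambda_j$ has standard deviation at most $\eta$. The correlation time $\tau_j$ equals $\tau_c$ for the detuning and $\tau_m$ for the drive errors. Put $\tau=\min(\tau_c,\tau_m)$ and $\eta_*=\eta\sqrt{\ln(n+1)}$.

**Theorem 2.** *The drive of Theorem 1 satisfies*

$$
\big(\mathbb E\|U(T)-1\|^2\big)^{1/2}\le C\eta_*\big(1+n\sqrt{T/\tau}\big). \tag{4}
$$

The drive strength enters only through the logarithm $n$. In contrast, a single resonant field with slow amplitude noise dephases the qubit in a time of order $1/(\eta\Omega)$. Up to logarithms, the growth of the error in Eq. (4) cannot be avoided.

**Theorem 3.** *Let $\Omega\tau\ge1$. Let $\delta/\Omega$ and a phase error $\beta$ common to all tones be independent Ornstein–Uhlenbeck processes, each with standard deviation $\eta$ and correlation time $\tau$. For every integrable drive waveform, of any strength, and every target $U_0\in SU(2)$,*

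$$
\Big(\mathbb E\min_\pm\|U(T)\mp U_0\|^2\Big)^{1/2}\ge\tfrac12\big(1-e^{-2\eta^2T/3\tau}\big)^{1/2}-\eta. \tag{5}
$$

The proofs are in Appendices E and F.

Fix a tolerance $\mathcal E\le1/8$ and let $\tau_c=\tau_m=\tau\ge1/\Omega$. Define $T_2$ as the longest time for which some drive guarantees root-mean-square error at most $\mathcal E$ for all noise in the above class. With $n=O(\ln(\Omega\tau/\eta^2))$ and $\eta_*\le c\,\mathcal E$ for a small constant $c$, the two theorems give

$$
\frac{c\,\mathcal E^2}{n^2\ln(n+1)}\,\frac{\tau}{\eta^2}\;\le\;T_2\;\le\;C\,\mathcal E^2\,\frac{\tau}{\eta^2}.
$$

By Duhamel's formula, Markovian relaxation changes the channel by $O(T/T_1)$ in diamond norm. Coherence is therefore limited by relaxation whenever $\eta_*\ll1$ and $n^2\eta_*^2T_1\ll\tau$. This is a rigorous sufficient condition for the regime proposed in Ref. [1].

## IV. Potential applications and limitations

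Theorem 1 covers a control line with an unknown frequency response. In the steady state, the line multiplies each tone by a constant $g_j$. The storage error is then $O(|\lambda|)$ even if the response varies arbitrarily fast with frequency. Likewise, one waveform serves an ensemble of noninteracting spins in which every spin sees a different response.

Switch-on transients are covered as well. Suppose the impulse response is the identity plus a causal term $h(t)$ with small $\|h\|_{L^1}$. Then $g_j(t)=1+\int_0^th(t')e^{if_jt'}dt'$, so $|\dot g_j|\le|h|$ for all tones. By Eq. (3), the line contributes an error $O(\|h\|_{L^1}\ln(2+\Omega T))$, whatever the delays of its reflections.

The results have the following limits.

- We have not evaluated the constants. The threshold given by our proof is presumably far below experimental error levels, and we make no claim of a practical gain at small depth.
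- The static error is $O(|\lambda|)$ uniformly in $T$, but it does not tend to zero at fixed $\lambda$. If all tones share one static gain, existing methods reach higher orders in the error [8,10].
- The noise is classical, the drive depends on $T$, and we treat storage rather than protected gates.
- Theorem 3 uses phase noise and does not apply to amplitude noise alone.

## V. Summary

Continuous decoupling can be concatenated to any depth at a fixed error level, provided each level stabilizes the coupling to the next. The resulting drive tolerates independent amplitude and phase errors on every tone. For static errors it stores a qubit arbitrarily long, and for Ornstein–Uhlenbeck errors its coherence time is optimal up to logarithms. Whether the static error can be made arbitrarily small at fixed noise strength remains open.

## Appendix

Throughout, $\langle\cdot\rangle$ is the mean over a period. A frame $P$ transforms $H$ into $P^{-1}HP-iP^{-1}\dot P$.

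We allow complex values of the errors in order to use Cauchy estimates. Conjugated quantities are then independent holomorphic variables obeying the same bounds; for example, $g_j^*$ means $(1+\alpha_j)e^{-i\beta_j}$. "Real data" refers to the physical case.

### A. The waveform of one level

Divide $[0,2\pi]$ into ten slots of length $\pi/5$. In slot $j$, let $u$ be $e^{-i\phi_j}$ times a real profile that is the same in every slot. The profile consists of two narrow smooth bumps inside the slot. The first, at the beginning, has area $\vartheta$. The second, at the end, has area $\pi-\vartheta$. The phases are

$$
(\phi_1,\dots,\phi_5)=(0,5,2,5,0)\,\pi/6,\qquad \phi_{j+5}=\phi_j+\pi/4+\psi .
$$

Let $U_g(s)$ be the propagator of

$$
H_g(x,y,z)=\tfrac12\big(y+z|u|^2\big)\sigma_z+\tfrac12(1+x)(u\sigma_++u^*\sigma_-),
$$

and put $\kappa=|x|+|y|+|z|$. For real $x$ and $y=z=\psi=0$, define

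$$
c(x)=\frac1{2\pi}\int_0^{2\pi}(U_g(s))_{22}^2\,e^{-i\nu s}\,ds .
$$

**Lemma 1.** *(a) For any such profile, $U_g(2\pi)=Z_{2\pi\nu+2\psi}+O(\kappa^3)$.*

*(b) The area $\vartheta$ and the bump width can be chosen so that $m:=|c(0)|>0$ and $(1+x)|c(x)|=m+O(x^2)$.*

*Proof.* Part (a) is the property found in Refs. [13,14]; we include the short argument. The propagator of slot $j$ is $Z_{\phi_j}VZ_{\phi_j}^{-1}$, where $V$ is independent of $j$ and $V_{11},V_{22}=O(\kappa)$.

Let $\Pi$ be the product over the first five slots. Each term of $\Pi_{11}$ contains an odd number of diagonal entries of $V$. The term whose only diagonal entry is in slot $j$ carries the phase

$$
\sum_{k<j}(-1)^{k+1}\phi_k+\sum_{j<k\le5}(-1)^k\phi_k .
$$

For $j=1,\dots,5$ this equals $4\pi/3,\ \pi/2,\ 0,\ -\pi/2,\ -4\pi/3$. Odd $j$ contribute $V_{11}(V_{12}V_{21})^2$ and even $j$ contribute $V_{22}(V_{12}V_{21})^2$. The phase factors sum to zero in each group, so $\Pi_{11}=O(\kappa^3)$. The same holds for $\Pi_{22}$, with opposite phases.

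With $a=\pi/4+\psi$ and $\det\Pi=1$,

$$
U_g(2\pi)=Z_a\Pi Z_a^{-1}\Pi=-Z_{2a}+O(\kappa^3),
$$

and $-Z_{2a}=Z_{2\pi\nu+2\psi}$.

For (b), first let the bump width tend to zero. Then $c(x)=\Phi(\vartheta(1+x),\pi(1+x))$, where $\Phi(a,b)$ is the value of $c$ for first area $a$ and total area $b$ per slot. The function $\Phi$ is smooth and $2\pi$-periodic in $a$.

Take $b=\pi$. After $2l$ slots the propagator is $\pm Z_{2\gamma_l}$, with $\gamma_l=\sum_{k\le l}(\phi_{2k}-\phi_{2k-1})$. Hence $(U_g)_{22}^2$ equals $e^{2i\gamma_l}\cos^2(a/2)$ in slot $2l+1$ and $e^{2i\gamma_l}\sin^2(a/2)$ in slot $2l$. These two slots meet at $s_l=2\pi l/5$. For $l=0,\dots,5$,

$$
2\gamma_l-\nu s_l\equiv0,\ \tfrac{7\pi}6,\ -\tfrac\pi3,\ -\tfrac\pi3,\ \tfrac\pi6,\ 0\pmod{2\pi}.
$$

The first five phase factors sum to $2-i\sqrt3$, and so do the last five. Integrating over the slots gives

$$
\Phi(a,\pi)=\frac{4\sin(\pi/8)}{5\pi}\,(2-i\sqrt3)\Big[\cos\frac\pi8-i\cos a\,\sin\frac\pi8\Big],
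$$

which never vanishes. At $x=0$,

$$
\partial_x\ln|c|=\vartheta\,\partial_a\ln|\Phi|+\pi\,\partial_b\ln|\Phi| .
$$

The last term is bounded in $\vartheta$. The derivative $\partial_a\ln|\Phi|$ is negative at $a=\pi/4$ and positive at $a=3\pi/4$. For a large enough integer $k$, therefore, $\partial_x\ln|c|$ is below $-2$ at $\vartheta=2\pi k+\pi/4$ and above $0$ at $\vartheta=2\pi k+3\pi/4$.

Between these two values of $\vartheta$, both $c$ and $\partial_xc$ converge uniformly as the bump width tends to zero. The reason is that the accumulated area in a slot is bounded and equals $\vartheta$ outside the bumps. So both inequalities, and $c(0)\ne0$, persist for a small positive width. The intermediate value theorem gives a $\vartheta$ with $\partial_x\ln|c|=-1$, which proves (b). ∎

The profile is fixed from now on.

### B. Floquet frames under rough perturbations

The normalized drive operator of level $k$ can have supremum norm of order $m^{-k}$, so we need a norm that discounts high frequencies. For $f=\sum_{l\in\mathbb Z/4}f_le^{ils}$, define

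$$
\|f\|_a=\sum_l(1+|l|)^a\|f_l\| .
$$

Since $(1+|l+l'|)^a\le(1+|l|)^a(1+|l'|)^{|a|}$, we have $\|fg\|_a\le\|f\|_a\|g\|_{|a|}$, and likewise for $gf$.

Let $H_*$ be $H_g$ at $x=y=z=\psi=0$, with propagator $U_*$. By Lemma 1(a), $Q_*=U_*(s)Z_{\nu s}^{-1}$ is $2\pi$-periodic.

**Lemma 2.** *On a $\|\cdot\|_{-1/2}$-neighborhood of $H_*$ in the space of traceless $2\pi$-periodic Hamiltonians, there are bounded, holomorphic, Lipschitz maps $H\mapsto e\in\mathbb C$ and $H\mapsto Q$, the latter in the norm $\|\cdot\|_{1/2}$, with the following properties. The frame $Q$ is $2\pi$-periodic, has determinant one, and transforms $H$ into $(\nu+e)\sigma_z/2$. At $H_*$ we have $e=0$ and $Q=Q_*$. For Hermitian $H$, $e$ is real and $Q$ is unitary.*

*Proof.* Write $Q=Q_*e^{-i\Gamma}$, with $\Gamma$ traceless and $\langle\Gamma_{11}\rangle=0$. The required equation is

$$
e^{i\Gamma}\Big[\frac\nu2\sigma_z+Q_*^{-1}(H-H_*)Q_*\Big]e^{-i\Gamma}-ie^{i\Gamma}\partial_se^{-i\Gamma}-\frac{\nu+e}2\sigma_z=0 .
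$$

By the product inequality, the left side is traceless and holomorphic with values in $\|\cdot\|_{-1/2}$, when $\Gamma$ is measured in $\|\cdot\|_{1/2}$. Its linearization in $(\Gamma,e)$ at $(0,0,H_*)$ is

$$
-\partial_s\Gamma+\tfrac{i\nu}2[\Gamma,\sigma_z]-\tfrac e2\sigma_z .
$$

This multiplies the mode $\sigma_\pm e^{ijs}$ by $-i(j\pm\nu)$, and the mode $\sigma_ze^{ijs}$, $j\neq0$, by $-ij$. The variable $e$ supplies the remaining constant mode. As $\nu\notin\mathbb Z$, the linearization is an isomorphism. The holomorphic implicit function theorem gives the maps, and uniqueness gives their reality. ∎

Apply the lemma to $H_g$, and call the result $(e_g,Q_g)$. The Floquet equation shows that $\|Q_g\|_1$ is bounded. Moreover,

$$
U_g(s)=Q_g(s)Z_{(\nu+e_g)s}Q_g(0)^{-1},
$$

and $Z_{2\pi\nu}$ has distinct eigenvalues. Lemma 1(a) therefore implies that $Q_g(0)$ is diagonal up to $O(\kappa^3)$, and that

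$$
e_g=\psi/\pi+O(\kappa^3). \tag{6}
$$

For $\psi=0$, define

$$
\mu=\langle(Q_g^{-1}\sigma_+Q_g)_{12}\rangle=\langle(Q_g)_{22}^2\rangle,\qquad \mu^*=\langle(Q_g)_{11}^2\rangle .
$$

For real $x$ and $y=z=0$, we get $\mu\mu^*=|c(x)|^2+O(x^3)$. Since $\mu\mu^*$ is holomorphic, Lemma 1(b) gives

$$
(1+x)\sqrt{\mu\mu^*}=m+O(|x|^2+|y|+|z|). \tag{7}
$$

### C. One step of the concatenation

Let $B(\theta)$ be a traceless matrix function with an absolutely convergent Fourier series. Call the pair $(y,B)$ *admissible* if:

1. The $\sigma_+$, $\sigma_z$ and $\sigma_-$ components of $B$ have frequencies in $\mathbb Z$, $\mathbb Z-\frac14$ and $\mathbb Z-\frac12$, respectively.
2. $\langle B\rangle=(1+x)\sigma_+$ and $\langle B^\dagger\rangle=(1+x)\sigma_-$, with $|x|\le K_xr$.
3. $|y|\le K_yr$ and $\|B\|_{-1/2}\le K$.

**Lemma 3.** *There are constants $K\geq2$, $K_x$ and $K_y$ such that the following holds for every sufficiently large $q\in4\mathbb N$. Let $(y,B)$ be admissible, let $1/\rho\in4\mathbb N$ with $\rho\le r$, and let $|\psi|\le\pi K_yr^2$. Let $\tilde u=\sum_{|j|\le N}g_ju_je^{ijs}$ with $|g_j-1|\le r^2$. Then there are a $16\pi$-periodic frame $P(s)$, a number $e$ and a function $B'$ such that, for every additional drive $v(s)$, $P$ transforms*

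$$
\frac y2\sigma_z+\frac12\big[(\tilde u+v)B(s/\rho)+\text{h.c.}\big]\quad\text{into}\quad\frac e2\sigma_z+\frac12\big[m\,v\,e^{i\nu s}B'(s)+\text{h.c.}\big]. \tag{8}
$$

*Here $|e-\psi/\pi|\le K_yr^2$, and for $\psi=0$ the pair $(e/r,B')$ is admissible. The outputs are holomorphic in $(y,B,g_j)$ and continuous in $\psi$. The frame $P$ and its inverse are uniformly bounded, and $P$ is unitary for real data.*

*Proof.* Choose $\chi_0$ with $e^{i\chi_0}c(0)=m$, and set

$$
P_*=U_*Z_{\chi_0},\qquad B_*=m^{-1}e^{-i\nu s}P_*^{-1}\sigma_+P_*,\qquad K=2+\|B_*\|_{-1/2}.
$$

The constants implied by $O(\cdot)$ below depend only on the profile and on $K$. They do not depend on $K_x$ or $K_y$, because we bound $|x|$, $|y|$ and $|\psi|$ by $1$ when estimating them.

The term containing $v$ is merely conjugated by the frame, so we may construct the frame with $v=0$. The gain errors and the truncation give

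$$
\|\tilde u-u\|_3\le r^2\|u\|_3+(N+1)^{-4}\|u\|_7=O(r^2).
$$

*Removing the fast terms.* Write $B=(1+x)\sigma_++F$. Regard the Hamiltonian as a function $H(s,\theta)$ of two angles, with total derivative $D=\partial_s+\rho^{-1}\partial_\theta$. Its oscillating part in $\theta$ is $\tilde H=(\tilde uF+\text{h.c.})/2$.

Let $\|\cdot\|_{b,a}$ be the Fourier norm with weight $(1+|j|)^b(1+|l|)^a$ on the mode $e^{i(js+l\theta)}$. It obeys the same product inequality in each variable. Define $G_1$ and $G_2$, both of zero mean in $\theta$, by

$$
\partial_\theta G_1=\tilde H,\qquad \partial_\theta G_2=J-\langle J\rangle_\theta,\qquad J=i[G_1,H]-\partial_sG_1-\tfrac i2[G_1,\tilde H].
$$

The norms $\|G_1\|_{3,1/2}$ and $\|G_2\|_{2,1/2}$ are $O(1)$. With $G=\rho G_1+\rho^2G_2$, the frame $W=e^{-iG}$ transforms $H$ into

$$
e^{iG}He^{-iG}-\int_0^1e^{itG}(DG)e^{-itG}\,dt=\langle H\rangle_\theta+\frac{i\rho}2\langle[G_1,\tilde H]\rangle_\theta+O(\rho^2).
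$$

The remainder is measured in $\|\cdot\|_{1,-1/2}$. It follows by expanding the exponentials, since $\|G\|_{1,1/2}=O(\rho)$ and $DG=\partial_\theta G_1+\rho(\partial_sG_1+\partial_\theta G_2)+\rho^2\partial_sG_2$.

Condition 1 fixes the form of the term of order $\rho$. Two different Pauli components of $F$ have total frequency congruent to $-\frac14$, $-\frac12$ or $-\frac34$ modulo one. So the terms in $\tilde u^2$, and likewise those in $\tilde u^{*2}$, have zero mean. In the $|\tilde u|^2$ terms, a component of $F$ can resonate only with its own adjoint, and the commutator is then a multiple of $\sigma_z$. The term of order $\rho$ is thus $z|\tilde u|^2\sigma_z/2$, with a constant $z=O(r)$.

Now set $\theta=s/\rho$. This restriction is bounded from $\|\cdot\|_{1,-1/2}$ to $\|\cdot\|_{-1/2}$, because

$$
(1+|j+l/\rho|)^{-1/2}\le(1+|j|)(1+|l|)^{-1/2}.
$$

We obtain a $2\pi$-periodic Hamiltonian $H_1$, and a transformed drive operator, with

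$$
H_1=H_g(x,y,z)+O(r^2),\qquad W^{-1}BW=(1+x)\sigma_++F(s/\rho)+O(r), \tag{9}
$$

both in $\|\cdot\|_{-1/2}$. Every frequency of $F$ has modulus at least $1/4$, so

$$
\|F(\cdot/\rho)\|_{-1/2}=O(r^{1/2}),\qquad\|F(\cdot/\rho)\|_{-1}=O(r). \tag{10}
$$

*The new splitting.* For small $r$, Lemma 2 applies to $H_1$ and gives $(e,Q)$, with $\|Q-Q_g\|_{1/2}=O(r^2)$. By Eq. (6),

$$
|e-\psi/\pi|\le C_1(r^2+\kappa^3). \tag{11}
$$

*The new matrix element.* Let $M=\langle(Q^{-1}W^{-1}BWQ)_{12}\rangle$, and let $M^*$ be its conjugate counterpart. Choose $\chi$ near $\chi_0$, and $x'$ near $0$, such that

$$
e^{i\chi}M=e^{-i\chi}M^*=m(1+x').
$$

Define

$$
P=WQZ_\chi Z_{\nu s},\qquad B'=m^{-1}e^{-i\nu s}P^{-1}B(s/\rho)P .
$$

Then Eq. (8) holds. The function $Q^{-1}W^{-1}BWQ$ is $2\pi$-periodic in $s$, and $\nu\equiv\frac14\pmod 1$. Hence $B'$ satisfies condition 1 and has mean $(1+x')\sigma_+$.

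Take $\psi=0$. In $M$ we may replace $Q$ by $Q_g$ at a cost $O(r^2)$. The contribution of $F$ is then $O(r)$, by the second bound in Eq. (10) and the bound on $\|Q_g\|_1$. Thus $M=(1+x)\mu+O(r)$, and similarly for $M^*$. Equations (7), (9) and (10) now give

$$
|x'|\le C_2(r+|y|+|x|^2),\qquad\|B'-B_*\|_{-1/2}=O(r^{1/2}+\kappa). \tag{12}
$$

*Closing the estimates.* Put $K_y=C_1+1$ and then $K_x=C_2(K_y+2)$. Now $\kappa$ is at most a fixed multiple of $r$. For small enough $r$, Eqs. (11) and (12) give

$$
|e-\psi/\pi|\le K_yr^2,\qquad |x'|\le K_xr,\qquad\|B'\|_{-1/2}\le K .
$$

Each operation above is holomorphic and preserves real data. Since $B$ has an absolutely convergent Fourier series, so do $H_1$ and $B'$. The defining equations of $G_1$, $G_2$ and $Q$ then show that $P$ is continuously differentiable in $s$, with a derivative that is holomorphic in the data. ∎

### D. Proof of Theorem 1

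Fix $q$ as in Lemma 3, with also $r\le m/2$. The total amplitude in Eq. (2) is at most $C_0\omega_1$, where $C_0=2\sup_\psi\|u\|_0$.

If $\Omega T<16\pi C_0$, apply no drive and set $n=1$. Then $\|U(T)-1\|\le\frac12\int|\delta|\,dt$, which implies Eq. (3). Otherwise take the largest $n$ with $C_0\omega_1\le\Omega$. Then $n\le C\ln(2+\Omega T)$ and $\omega_1>r\Omega/C_0$, and the drive has at most $(2N+1)n$ tones.

**Frozen errors.** Choose an absolute $\varepsilon_1>0$ so small that every complex $\lambda$ with $|\lambda|<\varepsilon_1$ has $|g_j-1|\le r^2$, $|g_j^*-1|\le r^2$ and $|\delta|/\omega_1\le K_yr$. In the time $s=\omega_1t$, Eq. (1) has the form of the left side of Eq. (8), with the admissible pair $(\delta/\omega_1,\sigma_+)$.

By Eq. (2), the deeper levels enter as $v(s)=(r/m)e^{-i\nu s}v'(rs)$, where $v'$ is the next $\tilde u$ plus the levels below it. In the time $s'=rs$, the right side of Eq. (8) therefore has the form of the left side again, with the pair $(e/r,B')$ and $\rho=r$.

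We apply Lemma 3 a total of $n$ times, with $\psi=0$ except at the last level. The product of the frames, $P(t,\lambda)=P_1\cdots P_n$, has period $T$. It transforms Eq. (1) exactly into $\omega_ne_n(\lambda)\sigma_z/2$.

At $\lambda=0$, the number $e_n$ is real, continuous in $\psi$, and within $K_yr^2$ of $\psi/\pi$. So some $|\psi|\le\pi K_yr^2$ gives $e_n(0)=0$, and we fix this trim. The function $e_n$ is holomorphic and bounded by $2K_yr^2$ on $|\lambda|<\varepsilon_1$. The Schwarz lemma on complex lines through the origin gives

$$
|e_n(\lambda)|\le C|\lambda|. \tag{13}
$$

Put $\varepsilon_0=\varepsilon_1/2$. Each $P_k^{\pm1}$ is holomorphic and uniformly bounded on the same polydisc. Cauchy's estimate bounds its directional derivatives for $|\lambda|\le\varepsilon_0$, independently of the number of variables. For real $\lambda$ the undifferentiated factors are unitary, so the product rule gives

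$$
\|\partial_\lambda P^{\pm1}[\xi]\|\le Cn|\xi|,\qquad\|\partial_\lambda^2P^{\pm1}[\xi,\xi']\|\le Cn^2|\xi||\xi'|. \tag{14}
$$

**Moving errors.** Let $Y(t)=P(t,\lambda(t))^{-1}U(t)$. Then

$$
\dot Y=-\tfrac i2\omega_ne_n(\lambda)\sigma_zY+\partial_\lambda P^{-1}[\dot\lambda]\,U .
$$

By the periodicity of $P$,

$$
\|U(T)-1\|\le\|Y(T)-Y(0)\|+\|P(0,\lambda(T))^{-1}-P(0,\lambda(0))^{-1}\|. \tag{15}
$$

Equations (13) and (14), with $\omega_n=16\pi/T$, give Eq. (3). ∎

*Remark.* The counter-rotating term of the carrier, omitted in Eq. (1), can be kept if the carrier frequency $\omega_0$ is a multiple of $5\omega_1$ and $\omega_0\ge\nu q\omega_1$. One starts the induction from the admissible operator $B=\sigma_++e^{-2i\nu\theta}\sigma_-$, with $\rho=\nu\omega_1/\omega_0$.

### E. Proof of Theorem 2

The case without a drive is immediate. We may also assume $n\eta_*\sqrt{T/\tau}\le1$, since the error never exceeds $2$.

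Let $\xi$ be a centered Gaussian vector whose covariance is the covariance rate of the Brownian motions. There are $O(n)$ coordinates, so the Gaussian maximal inequality gives

$$
\mathbb E|\xi|^2\le C\eta_*^2/\tau,\qquad\mathbb E\sup_{t_0\le t\le t_0+\tau}|\lambda(t)|^4\le C\eta_*^4 .
$$

We stop the process when $|\lambda|$ first reaches a radius $a\le\varepsilon_0$. This happens before time $T$ with probability at most $C(1+T/\tau)\eta_*^2/a^2$. That event contributes at most $C\eta_*a^{-1}\sqrt{1+T/\tau}$ to the root-mean-square error.

Before the stopping time, the Itô correction for $P^{-1}$ is $\frac12\mathbb E_\xi\,\partial_\lambda^2P^{-1}[\xi,\xi]$. By Eq. (14), this correction and the quadratic variation rate are both $O(n^2\eta_*^2/\tau)$.

*Case $T\le\tau$.* Take $a=\varepsilon_0$. Both $Y(t)$ and $P(0,\lambda(t))^{-1}$ have drift

$$
O\big(|\lambda|/T+n|\lambda|/\tau+n^2\eta_*^2/\tau\big).
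$$

Minkowski's inequality and the Itô isometry bound the root mean square of Eq. (15) by

$$
C\big(\eta_*+n\eta_*T/\tau+n^2\eta_*^2T/\tau+n\eta_*\sqrt{T/\tau}\big).
$$

This implies Eq. (4).

*Case $T\ge\tau$.* Take $a=\varepsilon_0/n$. We remove the part of the drift that is linear in $\lambda$. Let $A_j(t)=(\partial_{\lambda_j}P^{-1})P$ at $\lambda=0$, and put $A=\sum_j\lambda_jA_j/\tau_j$. By Eqs. (13) and (14), the drift of $Y$ is $(-A+E)Y$, where

$$
\|E\|\le C\big(|\lambda|/T+n^2(|\lambda|^2+\eta_*^2)/\tau\big). \tag{16}
$$

Define

$$
L(t,\lambda)=\sum_j\lambda_j\int_0^\infty e^{-s}A_j(t+s\tau_j)\,ds .
$$

Applying Eq. (14) separately to the detuning and to the drive errors gives $\|L\|\le Cn|\lambda|\le C$. Differentiation shows that the drift of $L(t,\lambda(t))$ is exactly $-A$.

In the drift of $X=(1-L)Y$, the terms linear in $A$ therefore cancel. What remains is $(1-L)EY+LAY$ and the cross variation of $L$ and $Y$. All of these obey the bound (16). The quadratic variation rate of $X$ is $O(n^2\eta_*^2/\tau)$. The stopped increment of $X$ thus has root mean square at most

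$$
C\big(\eta_*+n^2\eta_*^2T/\tau+n\eta_*\sqrt{T/\tau}\big).
$$

Finally, if the process has not stopped,

$$
X(0)=P(0,0)^{-1}+O(n|\lambda(0)|),\qquad X(T)=P(0,0)^{-1}U(T)+O(n|\lambda(T)|).
$$

These end terms contribute $O(n\eta_*)$, which is at most $O(n\eta_*\sqrt{T/\tau})$. Equation (4) follows. ∎

### F. Proof of Theorem 3

Define $V(t)=Z_{\beta(t)}U(t)Z_{\beta(0)}^{-1}$. This propagator obeys the Stratonovich equation with the noiseless drive and the detuning $\delta+\dot\beta$. It is a continuous functional of the Gaussian path $\int_0^t\delta\,dt'+\beta(t)-\beta(0)$.

The spectral density of $\delta+\dot\beta$ is

$$
\frac{2\eta^2\tau(\Omega^2+\omega^2)}{1+\omega^2\tau^2}=\frac{2\eta^2}\tau+\frac{2\eta^2\tau(\Omega^2-\tau^{-2})}{1+\omega^2\tau^2}.
$$

Since $\Omega\tau\ge1$, this detuning has the law of white noise of intensity $D_0=2\eta^2/\tau$ plus an independent Ornstein–Uhlenbeck process.

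Condition on the latter process and average over the white noise. The Bloch vector then evolves by rotations, together with damping of its two transverse components at rate $D_0/2$. The resulting $3\times3$ map is a contraction with determinant $e^{-D_0T}$. Its singular values therefore sum to at most $2+e^{-D_0T/3}$.

Let $\gamma\in[0,\pi]$ be the rotation angle of $U_0^{-1}V(T)$. The trace of this rotation is $3-4\sin^2(\gamma/2)$, and the expected trace is at most the sum of singular values just found. Hence

$$
\mathbb E\sin^2(\gamma/2)\ge\tfrac14\big(1-e^{-D_0T/3}\big).
$$

Moreover,

$$
\min_\pm\|V(T)\mp U_0\|=2\sin(\gamma/4)\ge\sin(\gamma/2).
$$

Since $\|U(T)-V(T)\|\le(|\beta(0)|+|\beta(T)|)/2$, which has root mean square at most $\eta$, Minkowski's inequality gives Eq. (5). ∎
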